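\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{Local}}
\newtheorem*{introB}{Theorem \ref{Global}}
\newtheorem*{introC}{Theorem \ref{Converse}}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\W{{\mathcal W}}
\def\hull{\operatorname{Hull}}
\def\cone{\operatorname{Cone}}
\def\sm{\smallsetminus}

\begin{document}

\title{Topological median algebra structures on locally compact spaces: local and global cubulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a locally compact, path connected topological median algebra is locally a finite CAT(0) cube complex, except possibly where points with weakly contractible complement accumulate. This removes the homology manifold, finite dimension and metrizability hypotheses from a theorem of Bestvina, Bromberg and Sageev. We also show that second countable, locally cubulated median algebras are homeomorphic to CAT(0) cube complexes, which characterizes the manifolds that carry a median structure. Finally, we show that our criterion for all median structures on a space to be locally cubulated is necessary in dimension at most three, and is not necessary in dimension six or more.
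\end{abstract}

A \emph{median structure} on a topological space is a continuous ternary operation making it a median algebra. CAT(0) cube complexes are the basic examples. Bestvina, Bromberg and Sageev \cite[Theorem 6.1]{BBS} proved that every median structure on an ER homology manifold is locally isomorphic to a finite CAT(0) cube complex, extending a result of Bowditch \cite{Bow18} on complete median metrics on $\R^n$. They also showed that this fails for closed balls of dimension at least two. In this paper we show that local cubulation has little to do with being a manifold. It is enough that the space have no boundary points, in a weak homotopical sense.

Throughout, spaces carrying median structures are assumed to be \emph{Hausdorff, locally compact and path connected}. A point $y$ of such a space $X$ is \emph{negligible} if $X\sm\{y\}$ is weakly contractible. This depends only on the topology of $X$.

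\begin{introA}
Let $M$ be a topological median algebra. If $x\in M$ is not an accumulation point of negligible points, then $x$ has a convex neighborhood isomorphic, as a topological median algebra, to a finite CAT(0) cube complex.
\end{introA}

Since $M$ itself is weakly contractible, the local homology $H_*(M,M\sm\{y\})$ vanishes at every negligible point. So $M$ is locally cubulated as soon as each point has some nonzero local homology group, in a degree that may vary with the point. This covers ER homology manifolds, and also singular spaces such as locally finite Euclidean buildings and products of locally finite leafless trees. We do not assume finite dimension, finite rank, metrizability or local convexity. Local compactness is needed, as is shown by an $\R$-tree that branches everywhere.

The proof in \cite{BBS} is an induction on dimension that uses the theory of homology manifolds. Ours looks instead at maximal points in the fibers of gate maps. The principle that algebraically extreme points are topologically peripheral goes back to work on topological lattices by Wallace \cite{Wal} and Lea \cite{Lea}.

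A locally cubulated median algebra need not be isomorphic to a cube complex, and its intervals need not be compact \cite[Section 7]{BBS}. We show that it is nevertheless a cube complex topologically.

\begin{introB}
A second countable, locally cubulated topological median algebra is homeomorphic to a locally finite CAT(0) cube complex. Moreover, its topology and its median are induced by a median metric.
\end{introB}

When intervals are compact, an exhaustion by convex cube complexes and a complete metric are constructed for homology manifolds in \cite{BBS}. In general we use an exhaustion by subalgebras, show that each collapses to the previous one, and apply a theorem of Adiprasito and Funar \cite{AF}. It follows that a connected manifold without boundary carries a median structure if and only if it is homeomorphic to a CAT(0) cube complex. In dimension $n\le 4$ only $\R^n$ does, so the Whitehead manifold has no median structure.

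One would like the criterion of Theorem \ref{Local} to characterize the spaces on which every median structure is locally cubulated. Whether it does depends on the dimension.

\begin{introC}
Let $X$ admit a median structure. If $\dim X\le3$, or if $X$ is a homology manifold with boundary, then all median structures on $X$ are locally cubulated if and only if the negligible points of $X$ have no accumulation point. For every $n\ge6$, the ``only if'' direction fails for some $n$-dimensional polyhedron.
\end{introC}

We do not know whether the equivalence holds in dimensions $4$ and $5$, and we have no necessary and sufficient topological condition valid in all dimensions.

Sections \ref{Prelim} and \ref{Top} contain the algebraic and the topological tools. We prove the local theorem in Section \ref{LocalSec} and the global theorem in Section \ref{GlobalSec}. Section \ref{Examples} contains the two constructions that give Theorem \ref{Converse}.

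\section{Median algebra preliminaries}\label{Prelim}

\subsection{Basic definitions}

The standard facts recalled in this section can be found in \cite{Bow24,Rol}. We write $abc$ for the median and $[a,b]=\{z\mid abz=z\}$ for intervals. A set is \emph{convex} if it contains the interval between any two of its points, and $\hull(A)$ is the smallest convex set containing $A$. A \emph{halfspace} is a convex set with convex complement. A \emph{wall} is a partition into two nonempty halfspaces, and two walls \emph{cross} if all four intersections of their sides are nonempty. Distinct points are separated by a wall. Finitely many nonempty convex sets that meet pairwise have a common point (Helly's property). Finitely generated median algebras are finite.

Fix a point $x$ of a median algebra $M$, and identify each $z\in M$ with the set of halfspaces that contain $z$ but not $x$. We call this \emph{working in coordinates at $x$}. Then $M$ is a family of sets, $x=\emptyset$, and the median is the majority operation. In particular:
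\begin{itemize}
\item $z\in[u,v]$ if and only if $u\cap v\subset z\subset u\cup v$;
\item $u\cap v=xuv$ belongs to $M$;
\item if $u,v\subset w$ for some $w\in M$, then $u\cup v=uvw$ belongs to $M$.
\end{itemize}

\begin{lemma}[Gate map]\label{Gate}
Work in coordinates at $x$. Let $F\subset M$ be finite and let $C=\hull(F\cup\{x\})$. Then $C=\{z\mid z\subset\bigcup F\}$, and
$$\pi_F(z)=z\cap\textstyle\bigcup F$$
defines a retraction $M\to C$. This map is given by an iterated median, has convex fibers, and satisfies $\pi_F(z)\in[z,c]$ for all $c\in C$.
\end{lemma}

\begin{proof}
The set $\pi_F(z)$ is the union of the elements $z\cap a\in[x,a]$, $a\in F$, all of which are contained in $z$. So it is an iterated median, and it lies in $C$ because $u\cup v\in[u,v]$. The other assertions follow from the description of intervals.
\end{proof}

\subsection{Finite median algebras and collapsing}

Let $V$ be a finite median algebra with set of walls $\W$, so that $V\subset\{0,1\}^\W$. Let $|V|$ be the union of the faces of $[0,1]^\W$ with all vertices in $V$. This is a CAT(0) cube complex and a subalgebra of $[0,1]^\W$. Every finite CAT(0) cube complex, with its standard median, arises in this way. Each edge is \emph{dual} to the unique wall separating its ends, and each wall is dual to some edge.

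For $B\subset V$, let $|B|$ be the full subcomplex on $B$, and call $B$ \emph{connected} if $|B|$ is. Convex subsets are connected. For a connected subalgebra the two meanings of $|B|$ agree.

Collapsibility of finite median complexes is well known; see \cite{vdV}. We need two relative versions. The move in the second is closely related to the panel collapse of Hagen and Touikan \cite{HT}.

\begin{lemma}\label{Collapse}
Let $V$ be a finite median algebra.
\begin{enumerate}
\item Let $C,C_1,\dots,C_r\subset V$ be nonempty and convex, with each $C_j$ meeting $C$. Then $|C|\cup\bigcup_j|C_j|$ collapses to $|C|$, and $|C|$ is collapsible.
\item If $B\subset V$ is a nonempty connected subalgebra, then $|V|$ collapses to $|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\#V$ and the following observation. If $H$ is a proper halfspace and $z\in H$ has no neighbor outside $H$, then there is a halfspace $H''$ with $z\in H''\subsetneq H$. Indeed, at least two walls separate $z$ from its gate in $V\sm H$, and each of them separates $z$ from all of $V\sm H$.

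(1) If $C\ne V$, let $R$ be a minimal nonempty halfspace disjoint from $C$. Each $z\in R$ has a neighbor $z'\notin R$, so $|V|$ is obtained from $|V\sm R|$ by attaching $|R|\times[0,1]$ along one end. If $z\in C_j$ then $z'\in C_j$, since $z'\in[z,c]$ for $c\in C_j\cap C$. Collapsing along the factor $[0,1]$ therefore replaces each $C_j$ by $C_j\sm R$, and induction applies. The same argument collapses $|C|$ to any of its vertices.

(2) By (1) we may assume that $\hull(B)=V\ne B$, so that $B$ meets every nonempty halfspace. Apply Helly's property in $B$ to the traces of the halfspaces containing a given point of $V\sm B$. We obtain halfspaces $H,H'$ such that $R=H\cap H'$ is nonempty and misses $B$. Choose them with $R$ minimal. They cross, since an edge path in $B$ from $H$ to $H'$ must leave $H\cup H'$.

Every $z\in R$ has a neighbor outside $H$. Otherwise, take $H''$ as in the observation. It contains no end of an edge dual to the wall of $H$. But $R$ contains one, because $H'$ is connected and meets both sides of that wall. So $H''\cap H'\subsetneq R$, contradicting minimality. Similarly, $z$ has a neighbor outside $H'$. The median of these two neighbors and a point outside $H\cup H'$ completes a square.

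Thus $|V|$ is obtained from $|V\sm R|$ by attaching $|R|\times[0,1]^2$ along the product of $|R|$ with two adjacent sides, and it collapses to $|V\sm R|$. The set $V\sm R$ is a union of two convex sets that meet, so it is a connected subalgebra. It contains $B$, and induction applies.
\end{proof}

\section{Topological median algebras}\label{Top}

\subsection{Standing assumptions}

From now on $M$ is a Hausdorff, locally compact, path connected topological median algebra. The maps $\pi_F$ are continuous. In particular intervals are retracts of $M$, so convex sets are path connected. In coordinates at any point, the relation $u\subset v$ is closed. By an observation of Fioravanti (see \cite[Section 3]{BBS}), $M$ is weakly contractible.

A \emph{cube} in $M$ is a convex subset isomorphic, as a topological median algebra, to $[0,1]^k$ for some $k\geq0$. A point is \emph{cubulated} if it has a convex neighborhood isomorphic to a finite CAT(0) cube complex. Such a point has arbitrarily small neighborhoods that are finite unions of cubes containing it. We say that $M$ is \emph{locally cubulated} if all its points are cubulated.

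\subsection{Dead ends}

\begin{definition}
A point $y\in M$ is a \emph{dead end} if there is a nonempty finite set $A\subset M$ such that $y\notin\hull(A)$, and for each $z\ne y$ there is $a\in A$ with $y\notin[z,a]$.
\end{definition}

In coordinates at $y$, this says that $\bigcap A\neq\emptyset$ and that every $z\neq y$ meets some $a\in A$.

\begin{lemma}\label{DeadNegligible}
Dead ends are negligible.
\end{lemma}

\begin{proof}
Let $y$ and $A$ be as in the definition, and let $\pi:M\to C=\hull(A)$ be the gate map. For $z\ne y$ the interval $[z,\pi z]$ misses $y$, since it lies in every $[z,a]$. Given $\phi:S^n\to M\sm\{y\}$ with $n\ge0$, choose a homotopy $g_t$ from $\phi$ to $\pi\phi$ in $M$. The median of $\phi(u)$, $\pi\phi(u)$ and $g_t(u)$ defines another homotopy from $\phi$ to $\pi\phi$. It stays in $[\phi(u),\pi\phi(u)]$, and so avoids $y$. Finally, $\pi\phi$ is nullhomotopic in $C\subset M\sm\{y\}$, because $C$ is a retract of $M$.
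\end{proof}

\begin{lemma}\label{Fiber}
Work in coordinates at $x$, and let $F\subset M$ be finite. A compact fiber of $\pi_F$ with more than one point contains a dead end other than $x$.
\end{lemma}

\begin{proof}
Let $\Phi=\pi_F^{-1}(c)$ be such a fiber and let $A=F\cup\{x\}$. By compactness and Zorn's lemma, $\Phi$ has an element $y$ that is maximal under inclusion. Since $c$ is the least element of $\Phi$, we have $y\neq c$, so $y\notin\hull(A)$. Suppose that $y\in[z,a]$ for all $a\in A$. Then $y\subset z$, and $z\cap a\subset y$ for all $a\in F$. Hence $\pi_F(z)=\pi_F(y)$, and $z=y$ by maximality.
\end{proof}

\subsection{Finite unions of cubes}

This subsection is needed only in Sections \ref{GlobalSec} and \ref{Examples}.

\begin{prop}\label{Fill}
Let $Q_1,\dots,Q_r$ be cubes in $M$ with connected union $Y$, and let $F\subset Y$ be finite. There is a finite subalgebra $V$ with $F\subset V\subset\hull(Y)$ such that:
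\begin{enumerate}
\item the inclusion of $V$ extends to an embedding of topological median algebras $|V|\to M$ that takes each cell onto the hull of its vertices;
\item under this embedding, $Q_j=|V\cap Q_j|$ for each $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be generated by $F$, the vertices of the $Q_j$, and one point from each nonempty $Q_i\cap Q_j$. The set $V\cap Q_j$ is a subalgebra of $Q_j$ containing its vertices, so it is a grid, that is, a product of finite subsets of the edges. It is also convex in $V$. Every wall $w$ of $V$ separates two generators. Since $Y$ is connected, $w$ splits one of the grids. So $w$ is dual to an edge $\{u_w,v_w\}$ whose interval in $M$ is a $1$-cube. Define
$$f_w:M\to[u_w,v_w]\cong[0,1],\qquad f_w(z)=u_wv_wz.$$
Then $f=(f_w):M\to[0,1]^\W$ is a continuous homomorphism extending the standard embedding of $V$.

Let $\{u,v\}$ be any edge dual to $w$. The same halfspaces of $M$ separate $u$ from $v$ and $u_w$ from $v_w$, namely those inducing $w$ on $V$. Checking one halfspace at a time gives $f_w(uvz)=f_w(z)$, and likewise with the two edges interchanged. In particular $f_w$ maps $[u,v]$ isomorphically onto $[0,1]$.

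Now let $\sigma$ be a cell of $|V|$ with vertex set $\sigma^0$. Work in coordinates at one of its vertices $x$. The adjacent vertices $a_1,\dots,a_k$ are disjoint, and their union is the opposite vertex. So $z\mapsto(z\cap a_i)_i$ is an isomorphism $\hull(\sigma^0)\to\prod_i[x,a_i]$, with continuous inverse given by union. If $w$ does not split $\sigma^0$, then $f_w$ is constant on $\hull(\sigma^0)$. It follows that $f$ maps $\hull(\sigma^0)$ isomorphically onto $\sigma$. The inverses fit together to give a continuous map $s:|V|\to M$ with $fs=\mathrm{id}$.

To see that $s$ is a homomorphism, it suffices to show that $s^{-1}(H)$ is a halfspace for each halfspace $H$ of $M$. If $H$ does not split $V$, then $s^{-1}(H)$ is empty or everything. Otherwise $H$ separates $u_w$ from $v_w$ for some $w$, so $H=f_w^{-1}(J)$ for a halfspace $J$ of $[0,1]$. Then $s^{-1}(H)=\{t\mid t_w\in J\}$ is a halfspace. This proves (1). Since $V\cap Q_j$ is a grid, (2) follows.
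\end{proof}

\section{The Local Cubulation Theorem}\label{LocalSec}

\begin{thm}\label{Local}
Let $M$ be a topological median algebra. If $x\in M$ is not an accumulation point of negligible points, then $x$ is cubulated. In fact, it suffices that $x$ is not an accumulation point of dead ends.
\end{thm}

\begin{proof}
By Lemma \ref{DeadNegligible} it is enough to prove the second statement. Work in coordinates at $x$. Choose a compact neighborhood $K$ of $x$ with no dead ends in $K\sm\{x\}$. Its frontier $B$ is compact and does not contain $x$. We will use the following fact three times.
\begin{equation}\label{star}
\text{If $F$ is finite, $z\in K$ and $\pi_F(z)\notin\pi_F(B)$, then $\pi_F^{-1}(\pi_F(z))=\{z\}$.}\tag{$\star$}
\end{equation}
Indeed, this fiber is closed and connected, meets $K$ and misses $B$. It is therefore a compact subset of $K$, and Lemma \ref{Fiber} applies. Note that the conclusion of (\ref{star}) gives $z=\pi_F(z)$, that is, $z\subset\bigcup F$.

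\paragraph{Step 1.} We show that every family of pairwise disjoint elements of $M\sm\{x\}$ is finite.

We may assume that the family $\mathcal D$ is maximal. Then the open sets
$$U_a=\{z\mid z\cap a\ne\emptyset\},\qquad a\in\mathcal D,$$
cover $M\sm\{x\}$. Choose a finite $F\subset\mathcal D$ such that the $U_a$ with $a\in F$ cover $B$. Then $x\notin\pi_F(B)$, so $\pi_F^{-1}(x)=\{x\}$ by (\ref{star}). An element of $\mathcal D\sm F$ would lie in this fiber. Hence $\mathcal D=F$.

\paragraph{Step 2.} We find the directions at $x$, by the argument familiar from Goldie's uniform dimension of modules.

Call $a\ne x$ \emph{uniform} if any two nonempty elements of $[x,a]$ meet. Every $z\ne x$ contains a uniform element, since otherwise repeated splitting would give an infinite disjoint family. Choose a maximal disjoint family $a_1,\dots,a_k$ of uniform elements. Then the sets $U_i=U_{a_i}$ cover $M\sm\{x\}$.

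If $\emptyset\neq b\subset a_i$, then $b$ is uniform and $U_b=U_i$. So we are free to \emph{shrink} $a_i$, that is, to replace it by such an element $b$.

\paragraph{Step 3.} We show that, after shrinking, each $[x,a_i]$ is a $1$-cube.

It is enough to treat $a_1$. Consider the compact sets
$$B_1=B\sm(U_2\cup\dots\cup U_k),\qquad S=\{w\cap w'\mid w,w'\in B_1\}\supset B_1.$$
Since $B_1\subset U_1$ and $a_1$ is uniform, $x\notin S$. The points containing some element of $S$ form a closed set, because $S$ is compact. Hence
$$N=\{z\in[x,a_1]\mid z\text{ contains no element of }S\}$$
is a neighborhood of $x$ in $[x,a_1]$. If $z\in N$, then $[x,z]\subset N$. This connected set misses $B$, as $B\cap[x,a_1]\subset B_1$. Thus $N\subset K$.

Suppose that $z\in N$, $u\in M$ and $z\not\subset u$. Then $z\not\subset\bigcup F$ for $F=\{u,a_2,\dots,a_k\}$. By (\ref{star}), some $w\in B$ has $\pi_F(w)=\pi_F(z)$. This means that
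\begin{equation}\label{witness}
w\in B_1\quad\text{and}\quad w\cap u=z\cap u.
\end{equation}
If $u\in B_1$, then (\ref{witness}) exhibits an element of $S$ contained in $z$, which is impossible. So every element of $N$ is contained in every element of $B_1$. Now suppose instead that $u\in N$. Then $u\subset w$, and (\ref{witness}) gives $u\subset z$. Therefore $N$ is totally ordered by inclusion.

Since $[x,a_1]$ is connected, $N\neq\{x\}$. Shrink $a_1$ to an element of $N$. The interval $[x,a_1]$ is now a chain. Being Hausdorff and path connected, it contains an arc from $x$ to $a_1$. The complement of any $c\neq x,a_1$ in the chain is the disjoint union of the relatively open sets $\{z\subsetneq c\}$ and $\{z\supsetneq c\}$. So the arc passes through every point of the chain, in increasing order, and $[x,a_1]\cong[0,1]$.

\paragraph{Step 4.} We assemble the cubulation.

Let $L$ be the set of those $\sigma\subset\{1,\dots,k\}$ for which $\bigcap_{i\in\sigma}U_i$ is nonempty, and choose a point $z_\sigma$ in each such intersection. Shrink the $a_i$ so that $a_i\subset z_\sigma$ whenever $i\in\sigma\in L$. Let $F=\{a_1,\dots,a_k\}$ and $C=\hull(F\cup\{x\})$. The map
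$$C\to\prod_i[x,a_i]\cong[0,1]^k,\qquad z\mapsto(z\cap a_i)_i$$
is a continuous injective homomorphism with image in $\bigcup_{\sigma\in L}[0,1]^\sigma$. On $[0,1]^\sigma$ it has the inverse $(t_i)\mapsto\bigcup_{i\in\sigma}t_i$, which is defined and continuous because every $t_i$ is contained in $z_\sigma$. So $C\cong\bigcup_{\sigma\in L}[0,1]^\sigma$. This is the full subcomplex on a connected subalgebra of $\{0,1\}^k$, and hence a finite CAT(0) cube complex.

Finally, $x$ is not in the compact set $\pi_F(B)$. So $K\sm\pi_F^{-1}(\pi_F(B))$ is a neighborhood of $x$, and by (\ref{star}) it is contained in $C$.
\end{proof}

Messaci \cite{Mes} proved that a connected, locally compact median metric space of finite rank with a transitive isometry group is $\R^n$ with the $\ell_1$ metric. Theorem \ref{Local} gives a topological counterpart, in which the homeomorphisms need not preserve the median.

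\begin{cor}
If $M$ is second countable, finite dimensional and topologically homogeneous, then $M$ is a manifold.
\end{cor}

\begin{proof}
It suffices to find one point that is not negligible (compare \cite{BS} for semilattices). For then no point is negligible, so $M$ is locally cubulated and has a manifold point.

The rank $r$ of $M$ is the maximal number of pairwise crossing walls \cite{Bow24}. By \cite[Sections 1 and 3]{BBS}, $r$ is finite and $M$ contains a cube $Q\cong[0,1]^r$. We may assume $r\geq1$. Let $\pi:M\to Q$ be the gate map and let $z\notin Q$. For $z'$ near $z$, the median of $z$, $z'$ and $\pi z$ differs from $\pi z$. So some halfspace $H$ contains $z$ and $z'$ but not $\pi z$, and therefore misses $Q$. If $\pi z$ and $\pi z'$ differed in every coordinate, we could pull back $r$ coordinate walls separating them. These would cross each other and the wall of $H$, which is impossible.

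Thus $\pi(M\sm Q)$ lies in countably many coordinate hyperplanes. For an interior point $p$ of $Q$ on none of them, $M\sm\{p\}$ retracts to $Q\sm\{p\}\simeq S^{r-1}$.
\end{proof}

\section{Global cubulation and metrization}\label{GlobalSec}

A locally finite simplicial complex is \emph{arborescent} if it is an increasing union of finite subcomplexes, starting with a vertex, each of which collapses simplicially to the previous one. We use the following results.
\begin{itemize}
\item (Adiprasito--Funar \cite[Corollary 2 and Section 3.3]{AF}; see \cite{vdV} for the compact case.) An arborescent complex is PL homeomorphic to a locally finite CAT(0) cube complex.
\item (Whitehead; see \cite[Chapter II]{Hud}.) If a finite simplicial complex collapses to a subcomplex as a polyhedron, then it does so simplicially after a stellar subdivision. Further stellar subdivisions preserve this property.
\end{itemize}

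\begin{thm}\label{Global}
Let $M$ be second countable and locally cubulated. Then $M$ is homeomorphic to a locally finite CAT(0) cube complex. Moreover, its topology and its median are induced by a median metric.
\end{thm}

\begin{proof}
We build an exhaustion, metrize it, and then triangulate it.

\paragraph{Step 1.} Every compact subset of $M$ has a neighborhood that is a connected finite union of cubes. Starting with a point $P_0$, apply Proposition \ref{Fill} repeatedly, each time including the cells of the previous complex among the cubes. We obtain subalgebras $P_i=|V_i|$ exhausting $M$, such that $P_i$ lies in the interior of $P_{i+1}$ and is a union of cells of $P_{i+1}$.

The set $B_i=V_{i+1}\cap P_i$ is a connected subalgebra of $V_{i+1}$, and $P_i=|B_i|$. Indeed, if both ends of an edge of $P_{i+1}$ lie in $P_i$, then so does the edge, being the image of the connected subalgebra $P_i$ under the gate map; and a cube is generated as an algebra by its edges. By Lemma \ref{Collapse}(2), $P_{i+1}$ collapses to $P_i$.

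\paragraph{Step 2.} We use the notation from the proof of Proposition \ref{Fill}. Identifying each $[u_w,v_w]$ with a real interval of any positive length gives a geodesic median metric
$$d_i(z,z')=\sum_w|f_w(z)-f_w(z')|$$
on $P_i$, where $w$ runs over the walls of $V_i$.

Suppose that $d_i$ has been chosen. A wall $w'$ of $V_{i+1}$ that induces a wall $w$ of $V_i$ is dual to exactly one of the edges into which $V_{i+1}$ divides $[u_w,v_w]$. Use this edge, with its existing parametrization, to define $f_{w'}$. The terms of $d_{i+1}$ for the walls inducing $w$ then add up to the term of $d_i$ for $w$. For the remaining walls $f_{w'}$ is constant on $P_i$, and we parametrize arbitrarily. Thus $d_{i+1}$ extends $d_i$, and the inclusion $P_i\to P_{i+1}$ is PL.

The union of the $d_i$ is a median metric on $M$, and it induces the given topology on each $P_i$. A point of $P_i$ is at positive distance from the frontier of $P_{i+1}$, and hence from $M\sm P_{i+1}$, because the metric is geodesic. So the metric induces the topology of $M$.

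\paragraph{Step 3.} We now have a PL structure on $M$. Triangulate it so that all the $P_i$ are subcomplexes. Let $R_i$ be the closure of $P_{i+1}\sm P_i$. Then $R_i$ collapses to $R_i\cap P_i$ as a polyhedron, and $R_i\cap R_j=\emptyset$ for $|i-j|\ge2$. For $i=0,1,2,\dots$ in turn, make the collapse of $R_i$ simplicial by stellar subdivisions of $M$ at simplices of $R_i$. Each $R_j$ is changed in at most three rounds, and collapses that are already simplicial remain so. The result is an arborescent triangulation of $M$, and the theorem of Adiprasito and Funar applies.
\end{proof}

\begin{cor}
Let $X$ be a second countable space whose negligible points have no accumulation point. Then $X$ carries a median structure if and only if it is homeomorphic to a locally finite CAT(0) cube complex. The same equivalence holds for every connected $n$-manifold without boundary, and for $n\le4$ the only such manifold with a median structure is $\R^n$.
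\end{cor}

\begin{proof}
The equivalences follow from Theorems \ref{Local} and \ref{Global}. Triangulations of manifolds of dimension $n\le4$ are combinatorial (for $n=4$ this uses the $3$-dimensional Poincar\'e conjecture). So regular neighborhoods of the collapsible polyhedra $P_i$ are balls. Hence the manifold is an increasing union of open $n$-cells, and it is $\R^n$ by \cite{Bro}.
\end{proof}

\section{Constructing examples}\label{Examples}

\begin{thm}\label{Converse}
Let $X$ admit a median structure. If $\dim X\le3$, or if $X$ is a homology manifold with boundary, then all median structures on $X$ are locally cubulated if and only if the negligible points of $X$ have no accumulation point. For every $n\ge6$, the ``only if'' direction fails for some $n$-dimensional polyhedron.
\end{thm}

Here a homology $n$-manifold with boundary is a space whose integral local homology at each point is either zero or that of $\R^n$. In particular, if a manifold of dimension at least two carries a median structure, then it carries one that is not locally cubulated exactly when its boundary is nonempty.

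The ``if'' direction is Theorem \ref{Local}. We prove the other two assertions in turn.

\subsection{Attaching a pyramid to a free face}

Suppose that $\dim X\leq 3$ or that $X$ is a homology manifold with boundary, and that negligible points accumulate at $x$. We must find a median structure on $X$ that is not locally cubulated. We may start with a locally cubulated one, $M$.

Let $N$ be a cubulated neighborhood of $x$. Its interior contains a negligible point that is not a vertex. So some open cell of positive dimension meets the interior of $N$ and has a nonempty acyclic link $L$. Choose such a cell of maximal dimension $m$. Then no nonempty simplex of $L$ has acyclic link in $L$.

We claim that $L$ is a point. If $\dim X\le3$, then $L$ is a finite tree without leaves. If $X$ is a homology manifold with boundary, then $L$ is a closed homology manifold, which in positive dimension would carry a mod $2$ fundamental class. The claim follows in both cases. Hence $M$ contains a cube $[-2,2]^m\times[-2,0]$ such that $(-2,2)^m\times(-2,0]$ is open in $M$.

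Define $h:M\to[0,1]$ by $h(t,0)=1-\|t\|_\infty$ for $t\in[-1,1]^m$, and $h=0$ elsewhere. Let
$$M'=\{(z,s)\in M\times[0,1]\mid s\le h(z)\}.$$
This is a subalgebra of $M\times[0,1]$. Indeed, given three points $(z_i,s_i)\in M'$ with $s_1\le s_2\le s_3$, the convex set $\{h\ge s_2\}$ contains $z_2$ and $z_3$, and hence $z_1z_2z_3$. Topologically $M'$ is $M$ with a pyramid attached. Stretching each segment $\{t\}\times[-1,0]$ to include the segment above it gives a homeomorphism $M\to M'$.

For $0\le\delta<1/2$, let $p_\delta$ be the point of the pyramid with $t=(\delta-\frac12,0,\dots,0)$ and $s=\delta+\frac12$. Suppose that $p_0$ is cubulated. For small $\delta>0$, the points $p_0$ and $p_\delta$ lie in a common cell, so $[p_0,p_\delta]$ is a cube with vertex $p_0$. But this interval is a triangle $\{(u,v)\mid 0\le v\le u\le\delta\}$ with $p_0$ at the origin. It remains convex when $p_0$ is removed, while a square with a vertex removed is not convex. So $M'$ is not locally cubulated, as required.

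\subsection{A line of negligible points}

Fix $n\ge6$ and let $k=n-2$. We construct an $n$-dimensional polyhedron with a line of negligible points, none of which is a dead end in any median structure. The obstruction comes from a branched cover. It is inspired by the non-collapsible products of Berstein, Cohen and Connelly \cite{BCC}. We use a double cover so that the argument survives wild embeddings of cubes.

\paragraph{The construction.} Let $W$ be $S^k$ with the interiors of three disjoint standard balls removed. Form $K$ by identifying its three boundary spheres with one sphere $\Sigma$, by PL homeomorphisms of degrees $1,1,-1$. Join an interior point of $W$ to the three preimages of a point of $\Sigma$ by a PL tripod. Its image is a theta graph $\theta\subset K$.

Let $\Delta$ be the dunce hat, and let $v$ be its vertex. The segments from the center of the defining triangle to the midpoints of its sides also form a theta graph, which is a deformation retract of $\Delta\sm\{v\}$. Set
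$$\Lambda=K\cup_\theta\Delta.$$
Since $\Delta$ is contractible, $\Lambda\simeq K/\theta\simeq S^{k-1}\cup e^k$, with attaching map of degree $1+1-1=1$. So $\Lambda$ is contractible. Its local homology is nonzero everywhere: in degree $k$ on $K$, and in degree $2$ on $\Delta\sm\theta$.

Take two copies $W^\pm$ of $W$ and two spheres $\Sigma^\pm$. Attach the first two boundary spheres of $W^\pm$ to $\Sigma^\pm$, and the third to $\Sigma^\mp$. This is a double cover of $K$, and it extends over $\Lambda\sm\{v\}$. Adding one point over $v$ gives a $k$-dimensional polyhedron $\tilde\Lambda$. Since $\partial W^\pm=2\Sigma^\pm-\Sigma^\mp$, the chain
$$c=W^+-W^-$$
is a nonzero $k$-cycle mod $3$.

Let $X=\R\times\cone(\Lambda)$ and $\tilde X=\R\times\cone(\tilde\Lambda)$, using open cones with apex $o$. The natural map $\tilde X\to X$ is a homeomorphism over the half-plane $S=\R\times\cone(v)$ and a double covering elsewhere. We write $\tilde A$ for the preimage of $A\subset X$.

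The space $X$ has dimension $n$. It carries a median structure, because the complex of orthants over a flag triangulation of $\Lambda$ is a CAT(0) cube complex. Its negligible points are exactly those of the line $\ell=\R\times\{o\}$. Indeed, the complement of a point of $\ell$ is homotopy equivalent to the suspension of $\Lambda$, and all other points have nonzero local homology.

Below, coefficients are in $\Z/3$ unless indicated, and $H^*_c$ is sheaf cohomology with compact supports.

\begin{lemma}\label{Vanish}
Let $P\subset X$ be a topologically embedded collapsible finite cube complex. Then the \v Cech cohomology $\check H^j(\tilde P)$ vanishes for $j\ge4$.
\end{lemma}

\begin{proof}
An elementary collapse removes a set $E\cong\R^{m-1}\times[0,\infty)$. By the long exact sequence, it suffices to show that $H^j_c(\tilde E)=0$ for $j\ge4$. The set $T=E\cap S$ is closed in $E$ and has dimension at most $2$. So for $j\ge4$,
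$$H^j_c(\tilde E)\cong H^j_c(\tilde E\sm\tilde T)\quad\text{and}\quad H^j_c(E\sm T)\cong H^j_c(E)=0.$$
If $m\le3$, we are done for dimension reasons. If $m=4$, then $E\sm T$ is a connected manifold with nonempty boundary. So is each component of its double cover, which therefore has $H^4_c=0$. If $m\geq5$, let $\mathring E\cong\R^m$ be the manifold interior of $E$. Duality gives
$$H_1(E\sm T;\Z/2)\cong H^{m-1}_c(\mathring E\sm T;\Z/2)\cong H^{m-2}_c(\mathring E\cap T;\Z/2)=0.$$
Hence $\tilde E\sm\tilde T$ consists of two copies of $E\sm T$, and again the groups vanish.
\end{proof}

The next proposition completes the proof of Theorem \ref{Converse}.

\begin{prop}
Every median structure on $X$ is locally cubulated.
\end{prop}

\begin{proof}
Fix a median structure. By Theorem \ref{Local}, the points of $X\sm\ell$ are cubulated, and it suffices to show that there are no dead ends. Suppose that $y$ is one. It lies on $\ell$ by Lemma \ref{DeadNegligible}, say $y=(0,o)$. We will surround $y$ by a collapsible complex that misses it, and then contradict Lemma \ref{Vanish}.

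\paragraph{Step 1.} We construct the complex. Let $X_\pm$ be the parts of $X$ where the first coordinate is positive and negative. Since $X$ is finite dimensional, its points have arbitrarily small convex neighborhoods (\cite[12.2.4 and 12.2.5]{Bow24}; see \cite[Section 3]{BBS}). Choose convex neighborhoods $N_\pm\subset X_\pm$ of $(\pm1,o)$. Choose a level $\Lambda_\epsilon$ of the cone so close to $o$ that $\{\pm1\}\times\Lambda_\epsilon$ lies in the interior of $N_\pm$. Cover these two slices by small cubes and apply Proposition \ref{Fill}. We get finite CAT(0) cube complexes $P_\pm$ with
$$\{\pm1\}\times\Lambda_\epsilon\subset P_\pm\subset N_\pm.$$
The set $Y=P_-\cup([-1,1]\times\Lambda_\epsilon)\cup P_+$ lies in a connected finite union of cubes $Q_1,\dots,Q_r$, none of which contains $y$.

Work in coordinates at $y$. Let $g_j$ be the intersection of the vertices of $Q_j$. Then $g_j\in Q_j$, so $g_j\neq\emptyset$, and every element of $Q_j$ contains $g_j$. Since $y$ is a dead end, there are a finite set $A$ and elements $a_j\in A$ with
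$$\textstyle\bigcap A\ne\emptyset\quad\text{and}\quad a_j\cap g_j\ne\emptyset\quad(j=1,\dots,r).$$
These are open conditions, so we may move $A$ into the dense set $X\sm\ell$. Join $A$ to $Y$ by finitely many further cubes in $X\sm\ell$. Proposition \ref{Fill} now gives a complex $|V|\subset X$ with $A\subset V$, in which each $Q_j$ is a subcomplex. The sets
$$C=\{z\in V\mid z\supset\textstyle\bigcap A\},\qquad C_j=\{z\in V\mid z\supset a_j\cap g_j\}$$
are convex in $V$, and $a_j\in C\cap C_j$. By Lemma \ref{Collapse}(1), the complex $D=|C|\cup\bigcup_j|C_j|$ is collapsible. It contains $Y$. It misses $y$, because for each $g\ne\emptyset$ the set $\{z\in X\mid z\supset g\}$ is convex and misses $y$.

\paragraph{Step 2.} We derive the contradiction. Regard $c$ as a cycle in $\tilde\Lambda_\epsilon$, and let $c_\pm=\{\pm1\}\times c$. For singular chains $b_\pm$ in $\tilde X_\pm$ with $\partial b_\pm=c_\pm$, consider the cycle
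$$\zeta=[-1,1]\times c-b_++b_-.$$
Its class in $H_{k+1}(\tilde X\sm\{y\})$ does not depend on $b_\pm$, since $\tilde X_\pm$ are contractible. Taking $b_\pm$ to be cones shows that this class is the suspension of $[c]$, and so is nonzero. Choose $\alpha\in H^{k+1}(\tilde X\sm\{y\})$ that is nonzero on it.

The \v Cech cohomology of a compact subset of the polyhedron $\tilde X$ is the direct limit of the cohomology of its open neighborhoods. So by Lemma \ref{Vanish}, $\alpha$ vanishes on some open neighborhood $U\subset\tilde X\sm\{y\}$ of $\tilde D$. By the same lemma, since $k\geq4$, each class in $H^k(U\cap\tilde X_\pm)$ vanishes near $\tilde P_\pm$, and hence on $c_\pm$. As the coefficients form a field, $c_\pm$ bounds in $U\cap\tilde X_\pm$. We may therefore choose $\zeta$ inside $U$. Then $\alpha(\zeta)=0$, a contradiction.
\end{proof}

\end{document}
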